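\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{How Long It Takes to Whisper a Rumor:\\ Tight Bounds for Productive PUSH}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study productive PUSH (PPUSH), the rumor spreading algorithm for the mobile telephone model in which every informed node calls a random uninformed neighbor. Consider an $n$-node network with vertex expansion $\alpha$ and maximum degree $\Delta$ whose topology may change every $\tau$ rounds. Ghaffari and Newport proved that PPUSH finishes in $O((1/\alpha)\Delta^{1/\tau}\tau\log^3 n)$ rounds for $\tau\le\log\Delta$. For static networks this was later improved to $O((1/\alpha)\log n\log^2\Delta)$. We prove that
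\[
O\Big(\frac{\log n}{\alpha}\Big(\Delta^{1/(\tau+1)}+\frac{\log\Delta}{\log\log\Delta}\Big)\Big)
\]
rounds suffice with high probability for every $\tau$, even if the topology is chosen by an adaptive adversary. We then prove that this bound is tight up to a constant factor for every $\tau$, whenever $\alpha$ lies between $\Delta^2n^{-1+\Omega(1)}$ and a small constant. For $\tau\ge3$, including static networks, it is already tight for a sequence of graphs fixed in advance. For $\tau\le2$, a fixed sequence comes within a factor $O((\log\Delta)^{1/(\tau+1)})$ of the bound if also $\alpha\le1/\log\Delta$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Picture a reception at which one guest knows a secret. Guests who have heard it wear a flower. Once a minute, each of them picks a random nearby guest without a flower and whispers the secret. No one talks to a guest who already knows, so effort is wasted only when several guests pick the same listener. We ask how much delay these collisions can cause, and how the answer changes when the guests walk around.

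\paragraph{Productive PUSH.}
The reception is an instance of the \emph{mobile telephone model} of Ghaffari and Newport~\cite{GN}. In this model a node takes part in at most one connection per round, it can show a $b$-bit tag to its neighbors, and the topology stays fixed for $\tau$ rounds at a time. The guests are running the algorithm \emph{productive PUSH} (PPUSH), which needs only $b=1$.

The main theorem of~\cite{GN} states that for $\tau\le\log\Delta$, PPUSH informs all nodes in $O((1/\alpha)\Delta^{1/\tau}\tau\log^3n)$ rounds. Here $\alpha$ is the vertex expansion and $\Delta$ is the maximum degree. That paper asks whether the factor $\Delta^{1/\tau}$ comes from the analysis or from mobility itself. For static networks, the best earlier bound we know of is $O((1/\alpha)\log n\log^2\Delta)$, due to Newport, Weaver and Zheng~\cite{NWZ}.

\paragraph{Results.}
Let $\ell(x)=\log x/\log\log x$ for $x\ge16$, let $\ell(x)=2$ for smaller $x$, and define
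\[
F(\Delta,\tau)=\Delta^{1/(\tau+1)}+\ell(\Delta).
\]
In Section~\ref{sec:upper} we prove that PPUSH finishes in $O(F(\Delta,\tau)\log n/\alpha)$ rounds with high probability, for all values of the parameters. The proof allows an \emph{adaptive} adversary, who chooses each topology after seeing the execution so far. Compared with~\cite{GN}, this lowers the exponent of $\Delta$ from $1/\tau$ to $1/(\tau+1)$ and saves at least a further factor of order $\log^2n$. Compared with~\cite{NWZ}, it saves a factor of order $\log\Delta\log\log\Delta$.

Most of the paper shows that this is the true running time. Our lower bounds assume that $\Delta$ exceeds a constant and that $\alpha$ lies between $\Delta^2n^{\eta-1}$ and a small constant, for an arbitrary fixed $\eta>0$.

In Section~\ref{sec:static} we construct a static graph on which PPUSH needs $\Omega(\ell(\Delta)\log n/\alpha)$ rounds. With no restriction on the degree, the worst case over static graphs is therefore
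\[
\Theta\Big(\frac{\log^2n}{\alpha\log\log n}\Big).
\]
This is asymptotically smaller than the worst case $\Theta(\log^2n/\alpha)$ of PUSH-PULL in the classical telephone model, where a node may answer any number of calls at once.

In Section~\ref{sec:dynamic} we turn to changing topologies. For every $\tau\ge3$ we give a sequence of graphs, fixed in advance as in~\cite{GN}, on which PPUSH needs $\Omega(F(\Delta,\tau)\log n/\alpha)$ rounds. For $\tau\in\{1,2\}$ we obtain the same bound with an adaptive adversary. For these two values and a fixed sequence, we obtain it with $\Delta$ replaced by $\Delta^{1-O(\alpha)}/\log\Delta$. This answers the question of~\cite{GN} for PPUSH: mobility does cause a slowdown polynomial in $\Delta$, and its exponent is $1/(\tau+1)$.

Two limitations should be noted. We do not close the remaining gap for fixed sequences with $\tau\le2$. Also, our lower bounds concern PPUSH, and make no claim about other algorithms in the model.

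\paragraph{Returning to the Reception.}
A guest whose whispers usually collide sees the number of nearby listeners fall quickly, and this cannot go on for long. That observation gives the upper bound. To slow the secret down, one surrounds the guests who know it with a few decoy listeners, arranged to be used up in waves of one per minute. A crowd that stands still can supply about $\ell(\Delta)$ waves. A moving crowd can bring in new decoys every $\tau$ minutes. The main difficulty is to plan these movements without knowing who has heard the secret.

\section{Related Work}
\label{sec:related}

In the classical telephone model, the worst-case time of PUSH-PULL in terms of vertex expansion is $\Theta(\log^2n/\alpha)$~\cite{GS,G}. Giakkoupis, Sauerwald and Stauffer~\cite{GSS} studied that model on dynamic graphs, and showed that an adaptive adversary can cause long delays despite good vertex expansion. In the mobile telephone model, the matching analysis of~\cite{GN} was followed by a series of results on spreading several rumors~\cite{N,NW,NWZ}. The last of these papers contains the static bound quoted above. It also notes that its matching lemma saves a logarithmic factor in the analysis of~\cite{GN}.

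Our upper bound is close to two results on approximate matching. Dobzinski, Nisan and Oren~\cite{DNO} gave a randomized $r$-round protocol with approximation ratio $O(n^{1/(r+1)})$. Bar-Yehuda, Censor-Hillel, Ghaffari and Schwartzman~\cite[Lemma~B.13]{BCGS} showed that random proposals give a constant approximation in $O(\ell(\Delta))$ rounds. Their argument is that a node either succeeds with good probability or loses most of its neighbors. We use the same idea, in a form that covers all $r$ at once and gives a tail bound.

Decoys appear in the one-round lower bound of~\cite{DNO}. Small sets of nodes with geometrically growing degrees are the basis of the lower bound of Kuhn, Moscibroda and Wattenhofer~\cite{KMW}. Our basic gadget borrows both ideas. Those results limit the size of a single matching. For rumor spreading one must also contain the nodes that do get matched, since they go on to inform others. Most of our work goes into this containment.

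\section{Preliminaries}
\label{sec:prelim}

Logarithms are to base $2$. For a set $S$ of nodes in an $n$-node graph, $\partial S$ is the set of nodes outside $S$ with a neighbor in $S$. The graph has \emph{vertex expansion at least $\alpha$}, where $0<\alpha\le1$, if $|\partial S|\ge\alpha|S|$ whenever $|S|\le n/2$.

\begin{lemma}[{\cite[Lemma~5.4]{GN}}]
\label{lem:cut}
If a graph has vertex expansion at least $\alpha$ and $|S|\le n/2$, then there is a matching of size at least $\alpha|S|/4$ between $S$ and its complement.
\end{lemma}

We also use the standard fact that every finite set carries an \emph{expander}~\cite{HLW}. By this we mean a graph of degree $O(1)$ in which every set $S$ of at most half the nodes has $\Omega(|S|)$ outgoing edges. Our tail bounds all come from the following fact.

\begin{fact}
\label{fact:tail}
Reveal finitely many indicator variables one at a time. Let $N$ be their sum, and let $P$ be the sum of their success probabilities, each conditioned on the past. Then $E[2^{-N}e^{P/2}]\le1$ and $E[2^Ne^{-P}]\le1$. Hence $\Pr[N\le x]\le e^{-x}$ if always $P\ge4x$, and $\Pr[N\ge x]\le e^{-x/3}$ if always $P\le x/4$.
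\end{fact}

The two expectations are bounded by induction, using $1-p/2\le e^{-p/2}$ and $1+p\le e^p$. The rest is Markov's inequality.

\section{Model and Problem}
\label{sec:model}

Rounds are grouped into \emph{phases} of $\tau$ rounds, and the topology is one graph throughout a phase. The value $\tau=\infty$ means a static graph. In an \emph{$(n,\alpha,\Delta,\tau)$-network}, all these graphs are on the same $n$ nodes and have vertex expansion at least $\alpha$ and maximum degree at most $\Delta$. The network is \emph{oblivious} if the graphs are fixed in advance, which is the setting of~\cite{GN}. It is \emph{adaptive} if the graph of a phase may depend on all earlier rounds.

Initially a single source is \emph{informed}, and the goal is to inform every node. In each round of PPUSH, the nodes use their tags to show whether they are informed. Every informed node that has an uninformed neighbor sends a \emph{proposal} to one such neighbor, chosen uniformly and independently. A node that receives proposals accepts one of them and becomes informed. It does not matter which one it accepts. We will often use the fact that an informed node informs at most one other node per round.

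\section{An Upper Bound for Every Stability Factor}
\label{sec:upper}

This section proves the following theorem.

\begin{theorem}
\label{thm:upper}
In every adaptive $(n,\alpha,\Delta,\tau)$-network, PPUSH informs all nodes within $O(F(\Delta,\tau)\log n/\alpha)$ rounds, with high probability in $n$. More precisely, $O(F(D,\tau)\log(2+\alpha n)/\alpha)$ rounds suffice, where $D=\min\{\Delta,\lceil\alpha n\rceil\}$.
\end{theorem}

We first bound the progress made in a few rounds on one graph, and then add up this progress over the execution.

\subsection{Matching Analysis}

\begin{lemma}
\label{lem:match}
Suppose there is a matching of size $m\ge1$ between informed and uninformed nodes, and the graph stays fixed for the next $r\ge1$ rounds. Let $D\ge\min\{\Delta,m\}$ and
\[
\gamma=\min\big\{1/2,\ (r+1)(2D)^{-1/(r+1)}\big\}.
\]
With probability at least $3/4$, at least $\gamma m/8$ nodes become informed in these rounds.
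\end{lemma}

\begin{proof}
Let $N$ be the number of nodes that become informed. Let $d_t(u)$ be the number of uninformed neighbors of $u$ at the start of round $t$, where $t=r+1$ refers to the end of round $r$. Let $L$ consist of the informed endpoints of the matching whose partners are still uninformed at the end. Then $|L|\ge m-N$, and $d_{r+1}(u)\ge1$ for $u\in L$.

Reveal the proposals of each round one at a time. Call a proposal \emph{fresh} if no earlier proposal has the same target. There are exactly $N$ fresh proposals. Let $P$ be the sum, over all proposals, of the conditional probability of being fresh. When $u\in L$ proposes in round $t$, at least $d_{t+1}(u)$ of its $d_t(u)$ options have not yet been chosen. So its contribution to $P$ is at least $d_{t+1}(u)/d_t(u)$.

Every node has at most $D$ neighbors in $L$, so $N\ge\sum_{u\in L}(d_1(u)-d_2(u))/D$. Hence, in every execution,
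\[
P+N\ \ge\ \sum_{u\in L}\Big(\frac{d_1(u)-d_2(u)}{D}+\sum_{t=1}^r\frac{d_{t+1}(u)}{d_t(u)}\Big).
\]
Each summand is at least $\gamma$. This is clear if $d_2(u)\ge d_1(u)/2$. Otherwise its $r+1$ terms have product at least $d_{r+1}(u)/(2D)\ge1/(2D)$, and we apply the inequality of arithmetic and geometric means.

It follows that $P\ge\gamma m-2N$. Fact~\ref{fact:tail} gives $E[(2e)^{-N}]\le e^{-\gamma m/2}$. Since $2e\le e^2$, Markov's inequality yields $\Pr[N<\gamma m/8]\le e^{-\gamma m/4}$. This is below $1/4$ if $\gamma m>8$. If $\gamma m\le8$, the claim holds because $N\ge1$.
\end{proof}

\subsection{From Matchings to Rumor Spreading}

\begin{proof}[Proof (of Theorem~\ref{thm:upper})]
Take $r=\min\{\tau,\lceil2\ell(D)\rceil\}$ and define $\gamma$ as in Lemma~\ref{lem:match}. For $D\ge16$ we have $D^{1/(2\ell(D))}=\sqrt{\log D}=O(\ell(D))$. Therefore
\[
r/\gamma=O(r+D^{1/(r+1)})=O(F(D,\tau)).
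\]
Cut each phase into as many \emph{windows} of $r$ rounds as fit. The $j$-th window ends by round $2rj$.

A window has \emph{scale} $s\in\{1,2,4,\dots\}$ if the informed set $S$ at its start satisfies $s\le\min\{|S|,n-|S|\}<2s$. By Lemma~\ref{lem:cut}, a matching of size $m_s=\lceil\alpha s/4\rceil\le\lceil\alpha n\rceil$ then leaves $S$. Call the window \emph{good} if it informs at least $\gamma m_s/8$ nodes. Windows that start after all nodes are informed also count as good. By Lemma~\ref{lem:match}, each window is good with probability at least $3/4$, whatever the past.

At most $2s$ values of $|S|$ have scale $s$, and they form at most two intervals. The number of good windows of scale $s$ is thus $O(s/(\gamma m_s))=O(\min\{s,1/\alpha\}/\gamma)$. Summing over scales, the number of good windows that start before completion is at most
\[
J=\big\lceil C\log(2+\alpha n)/(\alpha\gamma)\big\rceil
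\]
for any large enough constant $C$. By concavity, $\log(1+\alpha n)\ge\alpha\log n$, so $J\ge C\log n$. By Fact~\ref{fact:tail}, more than $J$ of the first $6J$ windows are good with probability at least $1-n^{-C}$. In that case PPUSH finishes within $12rJ$ rounds.
\end{proof}

\section{Tools for Slowing a Rumor}
\label{sec:tools}

For the rest of the paper, fix $\eta\in(0,1)$. Hidden constants may depend on $\eta$ and on nothing else. We assume
\begin{equation}
\label{eq:range}
n\ge C_\eta,\qquad \Delta\ge C_\eta,\qquad \Delta^2n^{\eta-1}\le\alpha\le1/C_\eta,
\end{equation}
where $C_\eta$ is a large constant that is chosen last. The second bound in Theorem~\ref{thm:upper} shows that some lower limit on $\alpha n$ is needed.

\subsection{Skeletons}

A \emph{skeleton} starts from disjoint nonempty \emph{blocks} $V_1,\dots,V_p$. Each block carries an expander, and consecutive blocks are joined by a matching. Every remaining node is joined by an \emph{anchor} edge to a node in a block, with different nodes anchored at different places. The degree of a skeleton is at most an absolute constant $\kappa$.

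\begin{lemma}
\label{lem:skeleton}
There is an absolute constant $c_0\in(0,1]$ such that the following holds for $0<\xi\le1$. If for each $i$ the matching between $V_i$ and $V_{i+1}$ has size at least $\xi|V_1\cup\dots\cup V_i|$, then the skeleton has vertex expansion at least $c_0\xi$.
\end{lemma}

\begin{proof}
Let $S$ be a set of at most $n/2$ nodes with $x$ outgoing edges. Move each anchored node to the side of the cut that contains its anchor. Then move each block, with the nodes anchored to it, to the side that contains most of the block. This moves $O(x)$ nodes, so the new cut has $O(x)$ edges.

If neither side is now empty, let $i$ be the last index such that $V_i$ and $V_{i+1}$ are on different sides. Their matching lies in the cut, and one side has at most $2|V_1\cup\dots\cup V_i|=O(x/\xi)$ nodes. In either case $|S|=O(x/\xi)$. Finally, $|\partial S|\ge x/\kappa$.
\end{proof}

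All our graphs are obtained by adding edges to a skeleton, which cannot reduce vertex expansion. We set
\[
\beta=5\alpha/c_0\qquad\text{and}\qquad\lambda=1+\beta\le3/2,
\]
so it suffices to verify the condition of Lemma~\ref{lem:skeleton} with $\xi=\beta/5$.

\subsection{Shields}

The added edges draw proposals away from the skeleton. They come from the next lemma, whose proof is the usual calculation for lossless expanders. Let $\theta=2^{-11}$.

\begin{lemma}
\label{lem:sampler}
There is an absolute constant $C_0\ge4$ with the following property. Let $X$ and $A$ be sets of sizes $m\ge q$, and let $d$ be an integer with $C_0\log(2m/q)\le d\le q$. Then there is a bipartite graph, called a \emph{sampler of degree $d$}, such that:
\begin{enumerate}
\item nodes in $X$ have degree $d$, and nodes in $A$ have degree at most $4dm/q$;
\item for each $Z\subseteq A$ with $|Z|\le\theta q$, at most $4|Z|/d$ nodes of $X$ have more than $d/2$ neighbors in $Z$.
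\end{enumerate}
\end{lemma}

\begin{proof}
Let $p=\lfloor q/d\rfloor\ge q/(2d)$. Take $d$ independent random partitions of $X$, each into $p$ classes whose sizes differ by at most one. Join each of the $dp$ classes to its own node of $A$. This gives the first property.

Fix $U\subseteq X$ of size $j$, where $1\le j\le p/128$, and reveal the $dj$ edges at $U$ one at a time. Each edge leads to an already seen node with probability at most $j\lceil m/p\rceil/(m-j)\le4j/p$. So $U$ has at most $3dj/4$ neighbors with probability at most $2^{dj}(4j/p)^{dj/4}=(64j/p)^{dj/4}$. There are at most $(em/j)^j$ such sets, and since $64j/p\le1/2$,
\[
\frac{em}{j}\Big(\frac{64j}{p}\Big)^{d/4}\le\frac{128em}{p}\,2^{-d/4}\le\frac13
\]
when $C_0$ is large. As $\sum_{j\ge1}3^{-j}<1$, there is an outcome in which every such $U$ has more than $3d|U|/4$ neighbors.

Suppose the second property fails for $Z$ in this outcome. Then $|Z|>d/2$, and we can choose a set $U$ of $j=\lfloor4|Z|/d\rfloor+1\le6|Z|/d\le p/128$ offending nodes. This set has at most $|Z|+dj/2<3dj/4$ neighbors, a contradiction.
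\end{proof}

\begin{definition}
Let $X$ be a subset of a block. Let $r,q,d,R$ be positive integers and put $d_j=dR^{r-j}$. Assume $R\ge16$, $d\ge C_0\log(2|X|/q)$ and $d_1\le q$. An \emph{$(r,q,d,R)$-shield} on $X$ consists of disjoint \emph{levels} $Y_1,\dots,Y_r$ of nodes anchored in $X$. Level $Y_j$ contains a set $A_j$ of $q$ \emph{decoys}, and $X$ is joined to $A_j$ by a sampler of degree $d_j$. Any other edge at a shield node stays inside its level. The shield is \emph{plain} if $Y_j=A_j$ for all $j$ and there are no such other edges.
\end{definition}

The samplers contribute $O(d_1|X|/q)$ to each degree. Level $t$ is meant to absorb the proposals of round $t$.

Consider $r$ consecutive rounds on a graph that contains the shield, numbered $1,\dots,r$. A node of $X$ is \emph{exposed} in round $t$ if more than half of its $d_t$ sampler neighbors in $A_t$ are informed at the start of the round. An unexposed node uses any given edge with probability at most $2/d_t$. Suppose round $t$ starts with $x$ informed nodes in $X$ and $z_t\le\theta q$ informed nodes in $Y_t$. Then at most $4z_t/d_t$ nodes are exposed, so in this round
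\begin{equation}
\label{eq:leak}
E[\text{number of proposals from $X$ along skeleton edges}]\le(2\kappa x+4z_t)/d.
\end{equation}

The next lemma shows that each level survives until its turn. The shield \emph{starts clean} if every level has at most $2^{-r-1}\theta q$ informed nodes at the start of round $1$. The set $X$ is \emph{light} in a round if it starts the round with at most $2^{-17}qR$ informed nodes. The shield \emph{fails} in round $t$ if $X$ is light and, for some $j>t$, unexposed nodes of $X$ send more than $4^{t-j}\theta q$ proposals to $Y_j$.

\begin{lemma}
\label{lem:shield}
A shield fails in a given round with probability at most $re^{-\theta\sqrt q/3}$. If it starts clean and has not failed before round $j$, and $X$ is light in round $j$, then $z_j\le\theta q$. In particular, \eqref{eq:leak} holds in round $j$.
\end{lemma}

\begin{proof}
A node of $X$ has at most $d_j+1\le2d_j$ neighbors in $Y_j$. If it is unexposed in round $t<j$, it proposes to $Y_j$ with probability at most $4R^{t-j}$. When $X$ is light, the expected number of these proposals is at most $2^{-15}qR^{t-j+1}\le4^{t-j}\theta q/4$. Since $q\ge16^{r-1}$, we have $4^{t-j}\theta q\ge\theta\sqrt q$. Fact~\ref{fact:tail} gives the first claim.

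We prove the second by induction on $j$. If $X$ is light in round $j$, it was light in all earlier rounds. In one round, the number of informed nodes in $Y_j$ at most doubles, apart from proposals that come from $X$. In round $t<j$, exposed nodes send at most $4\theta q/d_t\le16^{t-j}\theta q$ proposals. Therefore
\[
z_j\le\frac{\theta q}{4}+\sum_{t<j}2^{j-t-1}\big(4^{t-j}+16^{t-j}\big)\theta q\le\Big(\frac14+\frac12+\frac1{14}\Big)\theta q\le\theta q.\qedhere
\]
\end{proof}

Informed decoys can pass the rumor back to $X$. When this must be prevented we use a \emph{padded} shield, with an additional integer parameter $Q$. Each of its levels has $2^{r+12}q$ nodes. Inside each level we place a sampler of degree $Q$ from the level to itself, ignoring loops and repeated edges. This adds at most $5Q$ to each degree. We require $C_0\le Q\le q$ and $d\ge\kappa rR$.

A padded shield also \emph{fails} once $X$ has sent more than $q$ proposals along anchor edges, counting only rounds in which $X$ is light and $z_t\le\theta q$. By~\eqref{eq:leak}, the conditional probabilities of these proposals add up to at most $q/4$. So this kind of failure has probability at most $e^{-q/3}$.

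\begin{lemma}
\label{lem:padded}
Suppose a padded shield starts clean and has not failed before round $t$, and $X$ is light in round $t$. Let $z$ be the number of informed nodes in the shield at the start of this round. The expected number of proposals from the shield to $X$ in round $t$ is at most
\[
\frac1Q\Big(6z+\frac{8d_1|X|}{q}\min\{z,q\}\Big).
\]
\end{lemma}

\begin{proof}
In each level, at most $3q$ nodes were informed initially or directly by $X$. The level therefore has at most $3\cdot2^{r-1}q\le\theta|Y_j|$ informed nodes. By Lemma~\ref{lem:sampler}, all but $4z/Q$ informed shield nodes have at least $Q/2$ uninformed neighbors, and so use any given edge with probability at most $2/Q$.

The informed shield nodes have $z$ anchor edges. They also have at most $(4d_1|X|/q)\min\{z,q\}$ sampler edges to $X$, because the total number of such edges is at most $2d_1|X|$. Adding these contributions proves the lemma.
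\end{proof}

Every shield below has $q\ge n^{\eta/2}$, and we use polynomially many shields and rounds. The probability that any shield fails is thus $n^{-\omega(1)}$.

\subsection{Containing the Leaks}

Some proposals get past a shield. We will track their effects with counters $T_1,\dots,T_{h+1}$, where $h\le n$. Roughly, $T_i$ bounds the number of informed nodes at least $i$ blocks ahead of a moving front.

Divide an initial part of the execution into at most $n$ \emph{epochs} of $k$ rounds. The counters are reset at the start of each epoch. During the epoch, each counter increases by one for every proposal of a specified kind. Each epoch also comes with deterministic positive numbers $u_i$ and $B_i$ that do not decrease from one epoch to the next, with $B_i\ge\log^2n$ for $i\le h$ and $u_{h+1}\le n^{-3}$.

The counters are \emph{in range} if $T_i\le2B_i$ for $i\le h$ and $T_{h+1}=0$. A round is \emph{safe} if no earlier round had a shield failure or ended with the counters out of range.

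\begin{lemma}
\label{lem:contain}
Suppose there are $G,g\ge1$ such that the following hold, for both $v=u$ and $v=B$.
\begin{enumerate}
\item The counters start the first epoch at zero. If an epoch ends in range with values $T'$, the next starts with $T_i\le GT'_{i+g}$ for $i+g\le h$, and with $T_i=0$ for the other $i$. Moreover, $2Gv_{i+g}\le v_i$.
\item In a safe round, the expected increase of $T_i$ given the past is at most $\Lambda_i(T_1,\dots,T_h)$. Here $\Lambda_i$ is a deterministic affine function with nonnegative coefficients and $\Lambda_i(2v_1,\dots,2v_h)\le v_i/(4k)$.
\end{enumerate}
Then with probability $1-O(n^{-2})$, all rounds of all epochs are safe and end in range.
\end{lemma}

\begin{proof}
Let $\tilde T_i$ be the version of $T_i$ that ignores proposals in unsafe rounds, and that is reset to zero in an epoch whose first round is unsafe. It agrees with $T_i$ throughout every safe round.

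For $i\le h$, the first condition shows that $\tilde T_i$ starts every epoch at no more than $B_i$. In particular, every safe round starts in range. By the second condition, the conditional probabilities of the counted proposals add up to at most $B_i/4$ in an epoch. So $\tilde T_i$ exceeds $2B_i$ in this epoch with probability at most $e^{-B_i/3}$.

Next we claim that for all $i\le h+1$, we have $E[\tilde T_i]\le u_i$ at the start of each epoch and $E[\tilde T_i]\le2u_i$ throughout it. This follows by induction over the rounds. The first condition handles the resets. In each round, $E[\tilde T_i]$ grows by at most $\Lambda_i(E[\tilde T_1],\dots,E[\tilde T_h])\le u_i/(4k)$. By Markov's inequality, $\tilde T_{h+1}$ becomes positive in a given epoch with probability at most $2n^{-3}$.

A union bound over epochs, counters and shield failures completes the proof.
\end{proof}

\section{Lower Bound with $\tau=\infty$}
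\label{sec:static}

We now show that the term $\ell(\Delta)$ is needed. A static graph is allowed for every $\tau$, so this applies to all stability factors.

\begin{theorem}
\label{thm:static}
Under~\eqref{eq:range}, there is an $(n,\alpha,\Delta,\infty)$-network and a source for which PPUSH needs $\Omega(\ell(\Delta)\log n/\alpha)$ rounds with probability $1-O(n^{-2})$.
\end{theorem}

The conclusion remains true if the lower limit on $\alpha$ is relaxed to $n^{\eta-1}$, for any $\Delta\le n$. To see this, apply the theorem with $\eta/2$ and the degree bound $\min\{\Delta,\lfloor n^{\eta/4}\rfloor\}$.

\begin{proof}
We build a chain of shielded blocks, each of which holds the rumor back for $r=\Omega(\ell(\Delta))$ rounds.

\paragraph{Step \#1: Build the Graph.}
Let $s_j=\lambda^jn^{1-\eta/2}$ and $m_j=\beta s_j$. Let $p$ be the largest index with $s_{p+1}\le n/4$, so that $p=\Theta(\log n/\alpha)$. The first block has $\lfloor s_0\rfloor$ nodes and contains the source. It is followed by blocks $X_0,\dots,X_p$, where $|X_j|=\lfloor s_{j+1}\rfloor-\lfloor s_j\rfloor\in[m_j/2,2m_j]$. Each $X_j$ has a plain $(r,q_j,d,R)$-shield, where
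\[
q_j=\lfloor|X_j|/r\rfloor,\qquad d=K^r,\qquad R=2^{18}r
\]
and $K$ is a large integer constant. The remaining nodes, at least $n/2$ of them, form the last block. All matchings between consecutive blocks are as large as possible. Lemma~\ref{lem:skeleton} gives vertex expansion at least $\alpha$.

The degrees are at most $(O(r))^r$, so we can keep them below $\Delta$ with some $r=\Omega(\ell(\Delta))$. Then $q_j\ge m_j/(4r)\ge\Delta n^{\eta/2}$, and the shields exist. Each $X_j$ is always light, because $2^{-17}q_jR\ge|X_j|$.

\paragraph{Step \#2: Define the Counters.}
Let $\rho=2^{18r}$ and $\sigma=\rho^{\lceil16/\eta\rceil}$. For large $K$ we have $\sigma\le d\le n$. Let $h$ be the least integer with $\sigma^{h+1}\ge n^4$. Then $1\le h\le\log n\le p/2$ and $\rho^h\le n^{\eta/4}$.

The epochs have $k=r$ rounds and are numbered $f=0,\dots,p-h-1$. In epoch $f$, let $Z_i$ consist of $X_{f+i}$, all later blocks, and the shields of all these blocks. The counter $T_i$ starts at the number of informed nodes in $Z_i$, and it counts proposals from $X_{f+i-1}$ to $X_{f+i}$. No other edges enter $Z_i$, so throughout the epoch $Z_i$ has at most $2^rT_i$ informed nodes. Put
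\[
u_i=m_f\sigma^{-i}\qquad\text{and}\qquad B_i=m_f\rho^{-i}.
\]
Then $u_{h+1}\le n^{-3}$ and $B_h\ge n^{\eta/4}$. The first condition of Lemma~\ref{lem:contain} holds with $G=2^r$ and $g=1$.

\paragraph{Step \#3: Bound the Leaks.}
Consider a safe round of epoch $f$. When the epoch began, the shield of $X_f$ had at most $2^{r+1}m_f/\rho\le2^{-r-1}\theta q_f$ informed nodes. For $f>0$ this follows from the bound on $T_1$ in the previous epoch. So this shield started clean, and Lemma~\ref{lem:shield} shows that~\eqref{eq:leak} holds for $X_f$. The later shields currently have at most $2^rT_1\le\theta q_f$ informed nodes, so~\eqref{eq:leak} holds for their blocks as well.

The expected increase of $T_i$ is therefore at most
\[
\Lambda_i=(2\kappa+4)2^rT_{i-1}/d,
\]
where $T_0$ stands for the constant $2m_f$. For $v=u$ and $v=B$ we have $v_0=m_f$ and $v_{i-1}\le\sigma v_i$. The second condition of Lemma~\ref{lem:contain} thus holds if $d\ge(2\kappa+4)2^{r+3}r\sigma$, which is true for large $K$.

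With probability $1-O(n^{-2})$, the counter $T_{h+1}$ stays at zero. The last block then has no informed node for $r(p-h)=\Omega(\ell(\Delta)\log n/\alpha)$ rounds.
\end{proof}

\section{Lower Bounds with $\tau<\infty$}
\label{sec:dynamic}

It remains to account for the term $\Delta^{1/(\tau+1)}$.

\begin{theorem}
\label{thm:dynamic}
Assume~\eqref{eq:range}. In each of the following cases there is an $(n,\alpha,\Delta,\tau)$-network of the stated kind, and a source, for which PPUSH needs
\[
\Omega\Big(\frac{\log n}{\alpha}\big(\Delta_*^{1/(\tau+1)}+\ell(\Delta)\big)\Big)
\]
rounds with probability $1-O(n^{-2})$:
\begin{enumerate}
\item[(a)] $\tau\ge3$, the network is oblivious, and $\Delta_*=\Delta$;
\item[(b)] $\tau\le2$, the network is oblivious, and $\Delta_*=\Delta^{1-O(\alpha)}/\log\Delta$;
\item[(c)] $\tau\le2$, the network is adaptive, and $\Delta_*=\Delta$.
\end{enumerate}
\end{theorem}

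Let $k_*=c\,\Delta_*^{1/(\tau+1)}$ for a small constant $c>0$. Suppose first that $k_*<2\tau$. Then $\Delta_*^{1/(\tau+1)}=O(\ell(\Delta))$: this is immediate if $\tau\le2\ell(\Delta)$, and otherwise $\Delta^{1/(\tau+1)}\le\sqrt{\log\Delta}$. In this case Theorem~\ref{thm:static} already gives the claim.

From now on, assume $k_*\ge2\tau$, and let $k$ be the largest multiple of $\tau$ that is at most $k_*$. Then $k\ge2$, $k\ge k_*/2$ and $2^\tau k\le\Delta$. In view of Theorem~\ref{thm:static}, it suffices to force $\Omega(k\log n/\alpha)$ rounds.

\subsection{Adaptive Networks}

An adversary who sees the leaks needs only one shield at a time.

\begin{proof}[Proof (of Theorem~\ref{thm:dynamic}(c))]
The adversary maintains a set $S$ that contains all informed nodes. Initially $|S|=\lceil n^{1-\eta/2}\rceil$. While $|S|\le n/4$, it builds the graph for each phase as follows. It picks $X\subseteq S$ of size $m=\lceil\beta|S|\rceil$, and gives $X$ a plain $(\tau,\lceil m/k\rceil,k,2^{17}k)$-shield made of nodes outside $S$. The first block is $S$, and all remaining nodes form the second. The blocks are joined by a matching of size $m$ that covers $X$.

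The shield exists, because $k$ exceeds a large constant and $m/k\ge\Delta n^{\eta/2}$. The vertex expansion is at least $\alpha$. The degrees are $O(k^{\tau+1})$, which is at most $\Delta$ for small $c$.

The shield starts clean, and $X$ is always light. By Lemma~\ref{lem:shield} and Fact~\ref{fact:tail}, only $O(m/k)$ proposals cross the matching during the phase, except with probability $n^{-\omega(1)}$. Since $\tau\le2$, the second block then has $O(m/k)$ informed nodes. The adversary adds these nodes and the shield to $S$. So $|S|$ grows by a factor $1+O(\alpha/k)$ per phase, and it takes $\Omega(k\log n/\alpha)$ phases to reach $n/4$.
\end{proof}

\subsection{Oblivious Networks}

An oblivious adversary cannot see the leaks, so it must also shield the blocks ahead of the front. It cannot afford to treat all these shields as informed after one use. We handle this in two ways. First, blocks farther ahead contain fewer informed nodes, so we give them smaller shields. Second, we reuse most shield nodes, by placing them in a block closer to the front where their few informed members do little harm.

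\begin{proof}[Proof (of Theorem~\ref{thm:dynamic}(a) and (b))]
We first describe the network and check its expansion and degree. We then verify the conditions of Lemma~\ref{lem:contain}.

\paragraph{Step \#1: Choose the Parameters.}
Let $\delta=\eta/20$, $\eps=2^{-20}\delta$, $g=\lceil1/\delta\rceil$ and $h=\lceil2\log n\rceil$. Let $w$ be the least integer with
\begin{equation}
\label{eq:w}
(1+\delta)^w\ge2^\tau k/\eps,
\end{equation}
and put $W=w\lambda^w$. We have $w=O(\log(2^\tau k))=O(\log\Delta)$ and $\lambda^w\le(2^\tau k)^{O(\alpha)}$. As $\alpha$ is small,
\begin{equation}
\label{eq:W}
W=O(2^\tau k),\qquad W=O(\Delta^{O(\alpha)}\log\Delta),\qquad\lambda^{h+w+1}\le n^{\eta/8}.
\end{equation}

An epoch has $k$ rounds, that is, $k/\tau$ phases. Each epoch has a parameter $s$. It equals $n^{1-\eta/2}$ in the first epoch and is multiplied by $\lambda^{g+1}$ after each epoch. We continue while $s\le n^{1-\eta/4}$, which gives $\Theta(\log n/\alpha)$ epochs. After that the graph no longer changes. Within an epoch, define for $i\ge0$
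\begin{gather*}
s_i=\lambda^is,\qquad m_i=\beta s_i,\qquad a_i=\max\{2^{-i},1/W\},\\
u_i=2^{-\tau}4^{-i}m_0,\qquad B_i=u_i+n^{\eta/2}(1+\delta)^{-i}.
\end{gather*}
Then $u_{h+1}\le n^{-3}$ and $B_h\ge n^{\eta/4}$. Both $v=u$ and $v=B$ satisfy
\begin{equation}
\label{eq:ratio}
(1+\delta)v_{i+1}\le v_i\le4v_{i+1}.
\end{equation}

Let $K$ be a large integer constant, chosen before $c$, and put $d=K^\tau k$. In each phase we use shields numbered $0,\dots,h$. Shield $i$ is a $(\tau,q_i,d,R_i)$-shield, where
\begin{align*}
q_0&=\lceil\eps m_0/k\rceil,& R_0&=\lceil2^{18}m_0/q_0\rceil,\\
q_i&=\lceil\eps2^{-\tau}a_im_i/k\rceil,& R_i&=\lceil2^{18}(1+u_i/q_i)\rceil\qquad(i\ge1).
\end{align*}
It is plain if $i=0$ or $\tau=1$. Otherwise it is padded, with
\[
Q_i=\big\lceil K^\tau k\,d\,R_i^{\tau-2}m_i/q_i\big\rceil.
\]
Since $4^{-i}\le a_i^2$, for all $i\ge0$ we have
\begin{equation}
\label{eq:R}
u_i/q_i\le ka_i/\eps,\qquad R_i=O(1+ka_i),\qquad m_i/q_i\le2^\tau k/(\eps a_i).
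\end{equation}
We take the constant in the exponent of $\Delta_*$ in case (b) to be the one in~\eqref{eq:W}. For small $c$, \eqref{eq:W} then gives $2^\tau kW/\eps\le\Delta$ in both cases. So each $q_i$ is at least $m_i/\Delta\ge\Delta n^{\eta/2}$, even before rounding. In particular, shield $i$ has at most $2^{13}\eps\tau a_im_i/k\le m_i/2$ nodes.

\paragraph{Step \#2: Schedule the Graphs.}
Every node has a \emph{label} in $\{-1,0,\dots,h+w+1\}$. At the start of an epoch, sort the nodes by their previous labels, breaking ties in a fixed way. In the first epoch, use any order that begins with the source. Positions up to $s_0$ receive label $-1$. For $0\le i\le h+w$, positions in $(s_i,s_{i+1}]$ receive label $i$. The remaining positions, at least $n/2$ of them by~\eqref{eq:W}, receive label $h+w+1$.

At the start of each phase, the old shields are dissolved and we do the following.
\begin{enumerate}
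\item For each $0\le i\le h$, choose the nodes of shield $i$ among the nodes with label $i+w$.
\item Give the nodes of shield $i$ the label $i-w$ if $i>w$, and the label $-1$ otherwise.
\item Let $X_i$ be the set of nodes with label $i$ that are not in a shield. Use $X_{-1},X_0,\dots,X_{h+w+1}$ as the blocks, joined by matchings that are as large as possible. Attach shield $i$ to $X_i$.
\end{enumerate}
None of these choices depends on the execution, so the network is oblivious. Note that labels only decrease during an epoch.

\paragraph{Step \#3: Check the Expansion and the Degree.}
Fix $i\ge0$. Forming shield $j$ can change a label from at least $i$ to less than $i$ only if $|j-i|\le w$. The number of such changes in an epoch is therefore at most
\[
2^{13}\eps\sum_{|j-i|\le w}a_jm_j\le2^{13}\eps\Big(\sum_{j\ge0}2^{-j}m_j+\frac{(2w+1)\lambda^wm_i}{W}\Big)\le2^{13}\eps\cdot7m_i\le\frac{m_i}{10}.
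\]
It follows that there are always enough nodes for the shields, and that $m_i/2\le|X_i|\le2m_i$ for $0\le i\le h+w$. It also follows that
\begin{equation}
\label{eq:prefix}
\text{at most $s_i+m_i/10\le s_{i+1}$ nodes have a label below $i$.}
\end{equation}
For $i\ge0$, the matching after $X_i$ has size at least $\beta s_i/2$, and the blocks up to $X_i$ have at most $s_{i+2}\le9s_i/4$ nodes. The matching after $X_{-1}$ has size at least $\beta s_0/2$, and $|X_{-1}|\le s_1$. Lemma~\ref{lem:skeleton} gives vertex expansion at least $\alpha$.

For $\tau=1$, the degrees are $O(\max_idm_i/q_i)=O(k^2W)$. For $\tau\ge2$, they are $O(\max_idR_i^{\tau-1}m_i/q_i+\max_iQ_i)$. By~\eqref{eq:R}, this is at most
\[
2^{O(\tau)}k^3\max_i\frac{R_i^{\tau-2}}{a_i}.
\]
For $\tau=2$ we get $O(k^3W)$. For $\tau\ge3$ we use $R_i=O(k)$ and $R_i/a_i=O(W+k)=O(2^\tau k)$, and get $2^{O(\tau)}k^{\tau+1}$. In all cases the degrees are at most $\Delta$ when $c$ is small.

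In particular, $dR_i^{\tau-1}$ and $Q_i$ are at most $\Delta\le q_i$. For large $K$ we also have $d\ge C_0\log(2|X_i|/q_i)$, $d\ge\kappa\tau R_i$ and $Q_i\ge C_0$. So all the shields exist.

\paragraph{Step \#4: Define the Counters.}
For $1\le i\le h+1$, the counter $T_i$ starts an epoch at the number of informed nodes with label at least $i$. It counts the proposals whose target has label at least $i$ at the time. The counters are nonincreasing in $i$. Because labels only decrease, $T_i$ always bounds the number of informed nodes with label at least $i$. When the counters are in range, we write $T_i=0$ for all $i>h$.

A node that receives a label of at least $i$ in the next epoch has a position beyond $s_{i+g+1}$. By~\eqref{eq:prefix}, its old label was at least $\min\{i+g,h+1\}$. Also $(1+\delta)^g\ge2$. So the first condition of Lemma~\ref{lem:contain} holds with $G=1$.

\paragraph{Step \#5: Bound the Leaks.}
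Consider a safe round. At the start of the current phase, shield $i$ had at most $T_{i+w}\le2B_{i+w}$ informed nodes. Using~\eqref{eq:w}, \eqref{eq:R} and $4\ge(1+\delta)^2$, we get
\[
2B_{i+w}\le2\cdot4^{-w}u_i+2(1+\delta)^{-w}n^{\eta/2}\le4\eps2^{-\tau}q_i\le2^{-\tau-1}\theta q_i.
\]
So every shield started clean. The block $X_0$ is light, since $|X_0|\le2m_0\le2^{-17}q_0R_0$. For $1\le i\le h$, the block $X_i$ is light, since $T_i\le2B_i\le2(u_i+q_i)\le2^{-17}q_iR_i$. Thus Lemmas~\ref{lem:shield} and~\ref{lem:padded} apply.

Fix $1\le i\le h$, and let $z$ be the current number of informed nodes in shield $i$. This number was at most $T_i$ when the phase began. In each round it has at most doubled and then gained at most $T_i$ from $X_i$. At most $\tau-1$ rounds have passed, so $z+T_i\le2^\tau T_i$. For large $K$, we obtain the following bounds for the current round.

\emph{Proposals along the skeleton.} By~\eqref{eq:leak}, $X_i$ sends at most $\eps T_i/k$ of these in expectation. Likewise $X_0$ sends at most $\eps u_0/k$.

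\emph{Proposals from shield $i$ to $X_i$.} If $\tau=1$, there are at most $T_{i+w}$. If $\tau\ge2$, Lemma~\ref{lem:padded} and the choice of $Q_i$ bound their expected number by
\[
\frac{2^\tau\big(6T_i+16R_i\min\{T_i,q_i\}\big)}{K^\tau k}\le\frac{\eps(T_i+u_i)}{k}.
\]
Here we used $R_i\min\{T_i,q_i\}\le2^{19}(T_i+u_i)$.

\emph{Proposals to nodes of shield $i$.} These come from $X_i$ or from the shield itself, so there are at most $z+T_i\le2^\tau T_i$.

\paragraph{Step \#6: Add Up the Leaks.}
A node with label at least $i\ge1$ lies in a block $X_j$ with $j\ge i$, or in a shield $j$ with $j\ge i+w$. The blocks after $X_h$ contain no informed node at the start of a safe round. By Step~\#5, the expected increase of $T_i$ is at most
\[
\Lambda_i=\frac{2\eps}{k}\sum_{j=i-1}^h(T_j+u_j)+2^{\tau+1}\sum_{j=i+w}^hT_j,
\]
where $T_0$ stands for $0$. Let $v=u$ or $v=B$. By~\eqref{eq:ratio}, $\sum_{j\ge i}v_j\le2v_i/\delta$. Together with $u_j\le v_j$ and~\eqref{eq:w}, this gives
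\[
\Lambda_i(2v)\le\frac{6\eps}{k}\cdot\frac{8v_i}{\delta}+2^{\tau+2}(1+\delta)^{-w}\cdot\frac{2v_i}{\delta}\le\frac{56\eps}{\delta k}\,v_i\le\frac{v_i}{4k}.
\]
This is the second condition of Lemma~\ref{lem:contain}. With probability $1-O(n^{-2})$, the last block therefore contains no informed node during $\Theta(\log n/\alpha)$ epochs of $k$ rounds each.
\end{proof}

\end{document}
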